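\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\newcommand{\est}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Geometric control and focusing of waves\\ for the Zaremba boundary condition}
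\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the damped wave equation with a Dirichlet condition on one part of the boundary and a Neumann condition on the rest. We prove exponential decay under the usual Geometric Control Condition, provided undamped rays do not refocus on the interface between the two parts. The damping may vanish on the whole interface, and rays may touch the interface in any way. For a strictly convex boundary we show that the Geometric Control Condition alone is sufficient, for every smooth interface and in every dimension. An example shows that it is not sufficient in general. The proof uses semiclassical measures and two model problems in a half-plane, at the scales $h$ and $h^{2/3}$.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Framework}

Let $\overline\Omega$ be a smooth compact connected Riemannian manifold with boundary, of dimension $d\ge2$. We write $\d\Omega=\d\Omega_D\sqcup\Gamma\sqcup\d\Omega_N$, where $\d\Omega_D$ and $\d\Omega_N$ are open and their common boundary $\Gamma$ is a smooth hypersurface of $\d\Omega$. We fix a smooth positive density $dx$. It defines the inner product $(\cdot|\cdot)$ of $L^2(\Omega)$, the divergence, and $\Delta=\dv\nabla$. Let
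\[
\cV=\{u\in H^1(\Omega),\ u_{|\d\Omega_D}=0\},\qquad
\cD=\{u\in\cV,\ \Delta u\in L^2(\Omega),\ (\d_\nu u)_{|\d\Omega_N}=0\}.
\]
Let $P$ be the sum of $-\Delta$ and of a first order operator with smooth coefficients. We assume that $P$ is self-adjoint on $\cD$ and that $(Pu|u)\ge c\|u\|_{H^1}^2$ with $c>0$. Given a smooth function $a\ge0$ on $\overline\Omega$, we set $\omega=\{a>0\}$ and consider
\begin{equation}\label{eq:wave}
\begin{cases}
\d_t^2u+Pu+a\,\d_tu=0&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\d\Omega_D\times(0,\infty),\\
\d_\nu u=0&\text{on }\d\Omega_N\times(0,\infty).
\end{cases}
\end{equation}

When $\Gamma=\emptyset$, the energy decays exponentially if every ray meets $\omega$. This is the Geometric Control Condition (GCC) of Bardos--Lebeau--Rauch \cite{BLR}; see also Lebeau \cite{Le} and Burq--G\'erard \cite{BG}. Rough coefficients, for which rays need not be unique, are treated by Burq--Dehman--Le~Rousseau \cite{BDL} for the Dirichlet condition. Ben Said \cite{BS} adapts their method to another boundary condition without jump.

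When $\Gamma\ne\emptyset$, the elements of $\cD$ are in general not in $H^2$. Multiplier methods for boundary control and stabilization were developed by Grisvard \cite{Gr89}, Bey--Loh\'eac--Moussaoui \cite{BLM} and Cornilleau--Loh\'eac--Osses \cite{CLO}. Logarithmic decay was obtained by Cornilleau--Robbiano \cite{CR14}. The closest result, and to our knowledge the best available for \eqref{eq:wave}, is also due to Cornilleau and Robbiano \cite{CR}. They prove exponential decay under a modified condition, mGCC, and they leave open the behavior of glancing rays at $\Gamma$. As explained in Remark~\ref{rk:compare}, mGCC requires damping at every point of $\Gamma$. Here we remove this requirement and identify the obstruction that an undamped interface can create.

\subsection{Geometry}

\paragraph{Rays.}
Let $p(x,\xi)=|\xi|^2-1$ and $\Sigma=\{p=0\}\subset T^*\overline\Omega$. In normal geodesic coordinates, $\Omega=\{x_d>0\}$ and
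\[
p=\xi_d^2+R(x,\xi')-1,\qquad H_p=2\xi_d\d_{x_d}-(\d_{x_d}R)\d_{\xi_d}+H'_R,
\]
where $H'_R$ is the Hamiltonian field of $R$ in the variables $(x',\xi')$. A point of $\Sigma$ above $\d\Omega$ is \emph{hyperbolic} if $\xi_d\neq0$ and \emph{glancing} otherwise. The glancing points with $\d_{x_d}R<0$ form the diffractive set $\cG_d$, and those with $\d_{x_d}R>0$ form the gliding set $\cG_g$. A component of $\d\Omega$ is \emph{strictly convex} if all its glancing points are in $\cG_g$.

Let $\Sigma_b$ be the compact space obtained from $\Sigma$ by identifying the points $(x',0,\xi',\pm\xi_d)$. We use the same letter for a subset of $\Sigma_b$ and for its preimage in $\Sigma$. A \emph{ray} is a generalized bicharacteristic of Melrose and Sj\"ostrand \cite{MS}. It is a continuous curve in $\Sigma_b$ which is hyperbolic only at isolated times, where it is reflected. At all other times it is differentiable, with derivative $H'_R$ on $\cG_g$ and $H_p$ elsewhere. Rays can be extended to $\R$, they form an equicontinuous family, and a uniform limit of rays is a ray \cite[Section 24.3]{Ho}. We allow contacts of infinite order, so several rays may pass through one point.

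\paragraph{Coordinates near $\Gamma$.}
Let $y_2=x_d$. Let $y_1$ be the signed distance to $\Gamma$ in $\d\Omega$, positive on $\d\Omega_N$, and let $z\in\Gamma$ be the nearest point. Both are extended as constants along the normals to $\d\Omega$. We write $y=(y_1,y_2)=r(\cos\theta,\sin\theta)$ and denote the dual variables by $(\eta,\zeta)$. These coordinates are valid for $r\le 4r_0$, with $r_0$ small, and
\begin{equation}\label{eq:p}
p=|\eta|^2+|\zeta|^2-1+y_1s_1(x,\zeta)+y_2s_2(x,\zeta)+y_2\,s_3(x,\eta_1,\zeta)\,\eta_1 .
\end{equation}
Here $|\zeta|$ is the norm on $T^*\Gamma$, the functions $s_1,s_2$ are quadratic in $\zeta$, and $s_3$ is linear in $(\eta_1,\zeta)$. We identify $S^*\Gamma=\{|\zeta|=1\}$ with $\Sigma\cap\{y=\eta=0\}$. On this set we put
\[
\kappa=(\kappa_1,\kappa_2)=\nabla_yp=(s_1,s_2).
\]
Up to a constant factor, $\kappa_1$ is the second fundamental form of $\Gamma$ in $\d\Omega$.

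\paragraph{Keller cones.}
Let $B^*\Gamma=\{|\zeta|<1\}$. For $q=(z,\zeta)\in B^*\Gamma$ we set
\[
C_q=\{(y_1,z,\eta_1,\zeta)\in T^*\d\Omega,\ y_1=0,\ \eta_1^2<1-|\zeta|^2\}.
\]
This is an open arc of hyperbolic points of $\Sigma_b$. It parametrizes the cone of diffraction of Keller \cite{Ke}. For $Z\subset B^*\Gamma$, let $\widehat Z$ be the closed set of points of $\Sigma_b$ such that $y=0$ and $(z,\zeta)\in\overline Z$. If $d=2$, then $B^*\Gamma=\Gamma$ is finite and $S^*\Gamma=\emptyset$.

\subsection{Statement of Theorems}

\begin{definition}
We say that GCC holds if every ray defined on $\R$ meets $\omega$. By compactness, there is then $T>0$ such that every ray meets $\omega$ in every time interval of length $T$.
\end{definition}

\begin{definition}
A nonempty relatively closed set $Z\subset B^*\Gamma$ is \emph{self-focal} if the following holds for every $q\in Z$ and \emph{every} $\rho\in C_q$. There are a ray $\gamma$ and a time $s\neq0$, of either sign, such that $\gamma(0)=\rho$, $\gamma(s)\in\widehat Z$, and $\gamma$ does not meet $\omega$ on the closed interval between $0$ and $s$.
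\end{definition}

For instance, there is no self-focal set if each arc $C_q$ contains \emph{one} point whose rays reach $\omega$, in both time directions, before they return to $\Gamma$.

Let $H=\cV\oplus L^2(\Omega)$, with squared norm $\|P^{1/2}u_0\|^2+\|u_1\|^2$. Equation \eqref{eq:wave} is solved by the contraction semigroup generated by
\[
A=\begin{pmatrix}0&1\\-P&-a\end{pmatrix},\qquad \cD(A)=\cD\oplus\cV .
\]

\begin{theorem}\label{th:main}
Assume that GCC holds and that there is no self-focal set. Then $A-i\tau$ is invertible for all $\tau\in\R$, its inverse is uniformly bounded, and there are $C,c>0$ such that
\begin{equation}\label{eq:decay}
\|e^{tA}\|_{\mathcal L(H)}\le Ce^{-ct},\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rk:compare}
The condition mGCC of \cite[Definition 1.2]{CR} has three parts. First, contacts with $\d\Omega$ have finite order. Second, a ray starting away from $\Gamma$ reaches $\omega$, and meets $\Gamma$ on the way only at hyperbolic points. Third, for each characteristic point above $\Gamma$, the integral curve of $H_{|\zeta|^2}$ in $T^*\Gamma$ issued from $(z,\zeta)$ meets $\omega$. The curves with $\zeta=0$ are constant, so the third part means $\Gamma\subset\omega$. Thus mGCC implies GCC and excludes self-focal sets, and Theorem~\ref{th:main} contains Theorems 1 and 2 of \cite{CR}.
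\end{remark}

In the convex case the second hypothesis follows from the first.

\begin{theorem}\label{th:convex}
Assume that the components of $\d\Omega$ which meet $\Gamma$ are strictly convex. If GCC holds, there is no self-focal set, and \eqref{eq:decay} holds.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega\subset\R^d$ be a bounded smooth convex domain with positive principal curvatures. Let $P$ be the positive Euclidean Laplacian and let $\d\Omega_D\ne\emptyset$. For every smooth interface $\Gamma$, \eqref{eq:decay} holds if and only if GCC holds.
\end{corollary}

For example, in a ball it suffices that $a>0$ on a closed equatorial disc, wherever $\Gamma$ lies. Without convexity, the hypothesis on self-focal sets cannot be dropped.

\begin{theorem}\label{th:example}
There are a smooth metric on the closed two-dimensional disc, an interface made of two points, and a smooth damping $a\ge0$, such that rays are unique, GCC holds, and \eqref{eq:decay} fails for the Laplace--Beltrami operator.
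\end{theorem}

In this example the boundary is a geodesic, and the same damping stabilizes the pure Dirichlet problem. We do not claim that every self-focal set prevents exponential decay.

\medskip
The proof of Theorem~\ref{th:main} is by contradiction. Section~\ref{sec:semi} produces quasimodes and gives a priori estimates. Section~\ref{sec:measure} constructs their measure $\mu$. Section~\ref{sec:properties} contains the two main steps. The first is that $\mu$ has no mass on $S^*\Gamma\cap\{\kappa_1\ne0\}$, so energy cannot be guided along a curved interface (Proposition~\ref{prop:edge}). The second is that the interface has no effect near $C_q$ as soon as one point of $C_q$ is outside the support of $\mu$ (Propositions~\ref{prop:hyp} and~\ref{prop:transport}). Section~\ref{sec:propagation} propagates the support and concludes. Theorems~\ref{th:convex} and~\ref{th:example} are proved in Section~\ref{sec:focal}. The estimates for the model problems are proved in the appendices.

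The general scheme comes from \cite{GL,Le,CR}. It is known that singularities at cones and edges are diffracted, and that the diffracted wave is weaker unless the incident wave focuses; see Cheeger--Taylor \cite{CT}, Melrose--Wunsch \cite{MW}, Vasy \cite{Va} and Melrose--Vasy--Wunsch \cite{MVW}. A model problem at scale $h$ is central in Hintz \cite{Hi}. The role of returning geodesics in concentration at a point appears in Sogge--Zelditch \cite{SZ}. For point perturbations of the Laplacian, Verdasco proved that semiclassical measures are invariant when the points are not self-focal, and that invariance can fail on spheres (see the account in \cite{Ve}). Theorems~\ref{th:main} and~\ref{th:example} show a similar alternative. Other borrowed tools are credited where they are used.

\section{Semiclassical formulation}\label{sec:semi}

\subsection{Notations and tangential calculus}

We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_G$ for the $L^2$ norm on a set $G$, and $\|w\|_{H^1_{sc}}=\|w\|+\|h\nabla w\|$. We fix an even function $\chi\in C_0^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. For $w\in\cD$ and a real quadratic form $k=\sum k^{ij}(x)\xi_i\xi_j$, with $k^{ij}=k^{ji}$, we set
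\[
F_w=h^{-1}(-h^2\Delta-1)w,\qquad k[w]=h^2\int_\Omega\sum k^{ij}\,\d_iw\,\d_j\overline w\,dx .
\]

In a boundary chart, let $b(x,\xi')$ be bounded with all its derivatives and compactly supported in $x$. We write $\op(b)=b(x,hD')$. It is understood that we first multiply by a cutoff supported in the chart, equal to $1$ near the $x$-support of $b$, and with zero normal derivative on $\d\Omega$. We use the usual calculus and the bound $\|\op(b)\|\le C\sup|b|+O(h^{1/2})$; see \cite[Chapter 4]{Zw}.

Near $\Gamma$ we have $dx=J\,dy\,dz$, where $dz$ is a smooth density on $\Gamma$ and $J=1+O(r)$. Let $\Delta_\Gamma$ be the corresponding Laplacian. By \eqref{eq:p},
\begin{equation}\label{eq:op}
-h^2\Delta=-h^2\Delta_y-h^2\Delta_\Gamma+y_1S_1+y_2S_2+y_2S_3\,hD_{y_1}+hS_4,
\end{equation}
where $S_j=s_j(x,hD)$ for $j\le3$ and $S_4$ is a semiclassical differential operator of order one.

Let $\Pi=\{y\in\R^2,\ y_2>0\}$ and $B_L=\Pi\cap\{r<L\}$. We denote by $\cV_0$ and $\cD_0$ the analogues of $\cV$ and $\cD$ on $\Pi$, with Neumann condition at $\theta=0$ and Dirichlet condition at $\theta=\pi$. The angular eigenfunctions are
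\[
e_n(\theta)=\cos\big((n+\tfrac12)\theta\big),\qquad n\ge0 .
\]
The lowest eigenvalue is $1/4$, so that
\begin{equation}\label{eq:hardy}
\int_0^\pi|\d_\theta v|^2d\theta\ge\frac14\int_0^\pi|v|^2d\theta,\qquad
\|v/r\|_{B_L}\le2\|\nabla v\|_{B_L},\qquad v\in\cV_0 .
\end{equation}
It follows that functions vanishing near $\Gamma$ are dense in $\cV$. Hence $w\in\cV$ belongs to $\cD$ if and only if $\Delta w\in L^2$, $w$ is locally $H^2$ away from $\Gamma$, and $\d_\nu w=0$ on $\d\Omega_N$.

\subsection{Resolvent estimate and quasimodes}

\begin{lemma}\label{lem:reduction}
If $\omega\neq\emptyset$ and the conclusion of Theorem~\ref{th:main} fails, there are a sequence $h\to0$ and $u=u_h\in\cD$ such that
\begin{equation}\label{eq:quasi}
\|u\|=1,\qquad\|(h^2P-1)u\|=o(h),\qquad\|au\|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $A$ has compact resolvent. It has no imaginary eigenvalue, by positivity of $P$ and unique continuation from $\omega$. By the Gearhart--Huang--Pr\"uss theorem \cite[Section V.1]{EN}, a contraction semigroup on a Hilbert space decays exponentially if and only if the resolvent of its generator exists and is bounded on $i\R$. So there are unit vectors $U=(u_0,u_1)$ with $(A-i\tau)U\to0$ and $|\tau|\to\infty$. We treat $\tau\to+\infty$; the other case is symmetric.

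The real part of $((A-i\tau)U|U)_H$ gives $au_1\to0$. Then $u_\pm=u_1\pm iP^{1/2}u_0$ satisfy $(\pm P^{1/2}-\tau)u_\pm\to0$. Thus $u_-\to0$, $\|u_+\|^2\to2$ and $au_+\to0$. Project $u_+$ on the spectral subspace $|P^{1/2}-\tau|\le\eps_\tau$. If $\eps_\tau\to0$ slowly enough, this changes $u_+$ by $o(1)$. We normalize and set $h=1/\tau$.
\end{proof}

Until the end of Section~\ref{sec:propagation}, $u$ satisfies \eqref{eq:quasi}. In particular $\|u\|_{H^1_{sc}}+\|F_u\|\le C$.

\subsection{A priori estimates}

\begin{lemma}\label{lem:H2}
For $w\in\cD$, $h\le\ell\le 2r_0$ and $|\alpha|=2$, we have
\[
\|x_d(hD)^\alpha w\|_{x_d<\ell}\le C\ell\,\big(\|w\|_{H^1_{sc}}+\|h^2\Delta w\|\big).
\]
\end{lemma}

\begin{proof}
Let $\phi=x_d\chi(x_d/\ell)$. Then $\phi w\in H^1_0$, $\Delta(\phi w)\in L^2$ and $|\phi|+h|\nabla\phi|+h^2|\nabla^2\phi|\le C\ell$. We apply the $H^2$ estimate for the Dirichlet problem to $\phi w$.
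\end{proof}

Let $b=\chi(r/r_1)b_0(z,\zeta)$, with $b_0\in C_0^\infty$ and $r_1$ small. The operator $\op(b)$ preserves both boundary conditions. In its commutator with \eqref{eq:op}, second derivatives in $y$ occur only with a factor $y_2$. Lemma~\ref{lem:H2} therefore gives
\begin{equation}\label{eq:stable}
w=\op(b)u\in\cD,\qquad\|w\|_{H^1_{sc}}+\|F_w\|\le C_b .
\end{equation}

The next lemma is a Rellich identity. The classical proof by inner variations needs no $H^2$ regularity.

\begin{lemma}\label{lem:rellich}
Let $X$ be a smooth real vector field tangent to $\d\Omega$ and to $\Gamma$. For $w\in\cD$,
\[
\{p,X\cdot\xi\}[w]+h^2\Re(\nabla w\,|\,w\nabla\dv X)=h\Re(F_w\,|\,2Xw+w\dv X).
\]
\end{lemma}

\begin{proof}
Let $w_t=w\circ\exp(tX)$. Since $w_t\in\cV$, we have $\|\nabla w_t\|^2-\|\nabla w\|^2\ge2\Re(-\Delta w|w_t-w)$. Both sides vanish at $t=0$. Both are differentiable there, the left one by a change of variables. So their derivatives agree:
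\[
\{p,X\cdot\xi\}[w]-\int|h\nabla w|^2\dv X\,dx=2\Re(-h^2\Delta w|Xw).
\]
We add Green's formula for $\Re(-h^2\Delta w|w\dv X)$ and use $\Re(w|2Xw+w\dv X)=0$.
\end{proof}

A smooth real vector field $X$ on $\overline\Pi$ is called \emph{admissible} if it is tangent to $\d\Pi$, vanishes at $0$, and satisfies $|\d^\alpha X|\le C_\alpha\est y^{-|\alpha|}$. Admissible fields form a vector space. We set $X_\ell(y)=X(y/\ell)$ and
\[
M_X(v)=\Re\int_\Pi\Big(2\sum_{i,k}\d_iX^k\,\d_iv\,\d_k\overline v+\overline v\,\nabla\dv X\cdot\nabla v\Big)dy .
\]
Then $M_{X_\ell}(v)=\ell^{-1}M_X(v(\ell\,\cdot))$. If $\dv X$ is even in $y_2$, the second term equals $-\frac12\int(\Delta\dv X)|v|^2$.

\begin{lemma}\label{lem:transfer}
Let $X$ be admissible and $h\le\ell\le1$. If $w\in\cD$ is supported in $r\le2r_0$, then
\[
\Big|h^2\!\int_\Gamma M_{X_\ell}(w(\cdot,z))\,dz-(X_\ell\cdot\nabla_yp)[w]\Big|
\le C_X\big(\|F_w\|+\|w\|_{H^1_{sc}}\big)\Big(\|h\nabla_yw\|+\frac h\ell\|w\|\Big).
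\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:rellich} to $X_\ell\cdot\d_y$, cut off outside the support of $w$. Its divergence is $\dv_yX_\ell+X_\ell\cdot\nabla_y\log J$, and
\[
\{p,X_\ell\cdot\eta\}=\sum(\d_{\eta_i}p)(\d_iX_\ell^k)\eta_k-X_\ell\cdot\nabla_yp,\qquad\nabla_\eta p=2\eta+O(r|\xi|).
\]
We have $(r+\ell)|\nabla X_\ell|+(r+\ell)^2|\nabla^2X_\ell|\le C$. So replacing $\nabla_\eta p$ by $2\eta$ and $J$ by $1$, in the terms which form $M_{X_\ell}$, changes the integrand by at most $C|h\nabla w|\,(|h\nabla_yw|+h\ell^{-1}|w|)$. The right side in Lemma~\ref{lem:rellich} is at most $C\|F_w\|(\|h\nabla_yw\|+h\ell^{-1}\|w\|)$.
\end{proof}

We now use the multiplier $X^{\rm rad}=y/\est y$ of Morawetz type \cite{Mo}. As in \cite{BPST}, its positivity comes from a lower bound for the angular operator.

\begin{proposition}\label{prop:morawetz}
For $v\in\cV_0$ and $\ell>0$,
\begin{equation}\label{eq:mor}
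\ell^{-1}\|\nabla v\|_{B_\ell}^2\le CM_{X^{\rm rad}_\ell}(v).
\end{equation}
If $w\in\cD$ is supported in $r\le2r_0$ and $\|w\|_{H^1_{sc}}+\|F_w\|$ is bounded, then
\begin{equation}\label{eq:mor2}
\|h\nabla_yw\|^2_{r<\ell}+(h/\ell)^2\|w\|^2_{r<\ell}\le C\ell,\qquad h\le\ell\le1 .
\end{equation}
\end{proposition}

\begin{proof}
By scaling we take $\ell=1$ in \eqref{eq:mor}. The Hessian of $\est r$ has radial eigenvalue $\est r^{-3}$ and angular eigenvalue $\est r^{-1}$, and $\Delta^2\est r=\est r^{-3}+6\est r^{-5}-15\est r^{-7}$. An integration by parts in $r$ gives
\[
M_{X^{\rm rad}}(v)=\int_\Pi\Big(\frac2{\est r^3}\Big|\d_rv-\frac v{2r}\Big|^2+\frac2{r^2\est r}\Big(|\d_\theta v|^2-\frac{|v|^2}4\Big)+\frac{15}{2\est r^7}|v|^2\Big)dy .
\]
By \eqref{eq:hardy}, each term is nonnegative after integration in $\theta$. We apply Hardy's inequality $\int_0^1|f|^2dr\le C\int_0^1(|f'|^2+|f|^2)r^2dr$ to $f=r^{-1/2}v$. It gives $\|v/r\|^2_{B_1}\le CM_{X^{\rm rad}}(v)$, and \eqref{eq:mor} follows. Lemma~\ref{lem:transfer} and \eqref{eq:hardy} then give \eqref{eq:mor2}.
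\end{proof}

\section{Semiclassical measure and the characteristic set}\label{sec:measure}

Most of the next statement is in \cite{CR}, where it is derived from trace estimates. We give a short proof.

\begin{proposition}
After extraction of a subsequence, there is a probability measure $\mu$ on $\Sigma$ such that
\begin{equation}\label{eq:limit}
\big(\op(b)(hD)^\alpha u\,\big|\,(hD)^\beta u\big)\to\int b\,\xi^{\alpha+\beta}d\mu,\qquad|\alpha|,|\beta|\le1,
\end{equation}
for tangential symbols $b$, and likewise for interior symbols. The measure $\mu$ vanishes above $\omega$, it is invariant under $H_p$ in $T^*\Omega$, and
\begin{equation}\label{eq:null}
\mu(\{x_d=0,\ \xi_d\ne0\})=0,\qquad\mu(\{y=0,\ \eta\ne0\})=0 .
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:rellich} with $X=\eps\tanh(x_d/\eps)\chi(x_d/r_0)\d_{x_d}$ gives
\begin{equation}\label{eq:layer}
\|h\d_{x_d}u\|^2_{x_d<\eps}\le C\eps+C_\eps h .
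\end{equation}
In one variable, $\sup_{(0,\eps)}|f|^2\le\eps^{-1}\|f\|^2+2\|f\|\|f'\|$, with norms on $(0,\eps)$. Hence $\|u\|^2_{x_d<4h}\le Ch/\eps+C\|h\d_{x_d}u\|_{x_d<\eps}$, and so $\|u\|_{x_d<4h}\to0$. Testing the equation against $\chi(x_d/2h)^2u$, we also get $\|h\nabla u\|_{x_d<2h}\to0$.

Let $\tilde u=(1-\chi(x_d/h))u$, extended by zero to a closed Riemannian manifold containing $\overline\Omega$. Then $\tilde u-u\to0$ in $H^1_{sc}(\Omega)$, and $(h^2\Delta+1)\tilde u\to0$ in $L^2$ of the closed manifold. A subsequence of $\tilde u$ thus has a semiclassical measure $\mu$, which is a probability measure on $\Sigma$ \cite[Chapter 5]{Zw}. Since $\tilde u$ is bounded in $H^2_{sc}$, frequencies $|\xi|\ge L$ contribute $O(1/L)$ to \eqref{eq:limit}, and \eqref{eq:limit} follows. The interior invariance and $a\mu=0$ are the usual consequences of \eqref{eq:quasi}. Finally, \eqref{eq:layer} gives $\int_{x_d<\eps}\xi_d^2\,d\mu\le C\eps$, and \eqref{eq:mor2} for $\chi(r/r_0)u$ gives $\int_{r<\eps}|\eta|^2d\mu\le C\eps$. This proves \eqref{eq:null}.
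\end{proof}

We denote by $\cK$ the image of $\supp\mu$ in $\Sigma_b$, and we set
\[
\cF=\{q\in B^*\Gamma,\ C_q\subset\cK\}.
\]
This set is relatively closed in $B^*\Gamma$.

\section{Measure properties}\label{sec:properties}

\subsection{Glancing points}

Let $N$ be either $\Gamma$ or $\d\Omega\setminus\Gamma$. In the second case we write $y=y_2=r=x_d$ and $(z,\zeta)=(x',\xi')$. Then \eqref{eq:p}, \eqref{eq:op} and \eqref{eq:stable} hold locally with $N$ in place of $\Gamma$ and $s_1=s_3=0$.

Fix $q_0=(z_0,\zeta_0)\in S^*N$ and write $\kappa=\kappa(q_0)$. Let $b_0(z,\zeta)$ be smooth, real and supported within distance $\delta$ of $q_0$. We set
\begin{equation}\label{eq:cutoff}
\chi_\eps=\chi(r/\eps)\,\chi\big((1-|\zeta|^2)/\eps\big),\qquad w=\op(b_0\chi_\eps)u,\qquad m=\int_{S^*N}b_0^2\,d\mu .
\end{equation}
In this subsection only, $o(1)$ denotes a quantity $Q$ such that $\lim_{\eps\to0}\limsup_{h\to0}|Q|=0$.

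\begin{lemma}\label{lem:loc}
We have $\|w\|^2=m+o(1)$, $\|F_w\|\le C_\eps$, and
\begin{gather}
(1+\|F_w\|)\|h\nabla_yw\|+\|hD_z\,h\nabla_yw\|+\|(1+h^2\Delta_N)w\|=o(1),\label{eq:loc1}\\
\|(S_j-\kappa_j)w\|^2\le C\delta^2m+o(1),\qquad j=1,2.\label{eq:loc2}
\end{gather}
If $k$ is a smooth quadratic form and $\phi$ is a real function, possibly depending on $h$, with $|\phi|\le1$, then
\begin{equation}\label{eq:loc3}
\Big|(\phi k)[w]-k(q_0)\int\phi|w|^2dx\Big|\le C\delta m+o(1).
\end{equation}
The constants in \eqref{eq:loc2} and \eqref{eq:loc3} do not depend on $\delta$ or $b_0$.
\end{lemma}

\begin{proof}
On $\Sigma$, the function $\chi_\eps$ tends to the indicator function of $S^*N$, and $|\eta|^2\le C\eps$ on its support. By \eqref{eq:limit},
\[
\limsup_{h\to0}\|h\nabla_yw\|^2\le C\eps,\qquad\|(hD_z-\zeta_0)w\|^2\le\delta^2m+o(1).
\]
These two bounds imply \eqref{eq:loc3}. The other assertions which do not involve $F_w$ follow from \eqref{eq:limit} in the same way.

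Let $b=b_0\chi_\eps$. We have $F_w=\op(b)F_u+h^{-1}[-h^2\Delta,\op(b)]u$, and we examine the terms of \eqref{eq:op} as $h\to0$. The bracket $\{|\zeta|^2,b\}$ is bounded uniformly in $\eps$. The first derivatives of $b$ are $O(1/\eps)$ and are supported in $r\le2\eps$. So the terms with a factor $y_1$ or $y_2$ are also bounded uniformly in $\eps$; for $y_2h^2D_{y_1}^2u$ we use Lemma~\ref{lem:H2}. The term $hS_4$ contributes $O_\eps(h)$. The term $-h^2\Delta_y$ gives $-2\op(\nabla_yb)\cdot h\nabla_yu+O_\eps(h)$. Therefore
\[
\limsup_{h\to0}\|F_w\|^2\le C+C\int|\eta|^2|\nabla_yb|^2d\mu\le C+C\eps^{-1}\mu(\{0<r\le2\eps\}).
\]
The product of the right side with $\eps$ tends to $0$. This completes \eqref{eq:loc1}.
\end{proof}

Away from $\Gamma$, the next lemma is proved in \cite{CR}, using Airy symbols in the Neumann case. The argument below does not depend on the boundary condition.

\begin{lemma}\label{lem:diffractive}
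We have $\mu(\cG_d)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:null}, it suffices to show, for both choices of $N$, that $m=0$ when $\kappa_2<0$ and $\delta$ is small. Let $\phi=\tanh$ and $\ell=Lh^{2/3}$. We apply Lemma~\ref{lem:rellich} to $w$ and $X=\phi(x_d/\ell)\d_{x_d}$. The right side is $o(1)$ by Lemma~\ref{lem:loc}. On the left,
\[
\{p,X\cdot\xi\}=2\ell^{-1}\phi'\xi_d^2-\phi\,\d_{x_d}R\ge-\phi\,\d_{x_d}R .
\]
Since $\phi''(0)=0$ and $h^2\ell^{-3}=L^{-3}$, an integration by parts shows that the second term is $-\frac12L^{-3}\int\phi'''|w|^2dx+o(1)$. By \eqref{eq:loc3},
\[
\int\big(|\kappa_2|\phi-\tfrac12L^{-3}\phi'''\big)(x_d/\ell)\,|w|^2dx\le C\delta m+o(1).
\]
The function $\phi'''$ is bounded, and it is negative near $0$. We can thus fix $L$, depending only on $\kappa_2$, so that the weight is at least some $c>0$ on $[0,\infty)$. Then $cm\le C\delta m$.
\end{proof}

We turn to directions tangent to $\Gamma$. The model is a Stark operator with the Zaremba condition. We need an inequality of Mourre type for it, uniform in the energy. For $\kappa\in\R^2$ we set
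\[
N_X(v)=M_X(v)-\int_\Pi(\kappa\cdot X)|v|^2dy .
\]

\begin{proposition}\label{prop:stark}
Let $\kappa\in\R^2$ with $\kappa_1\ne0$. There are an admissible field $X$ and $K\geq1$ such that, for all $E\in\R$ and $v\in\cD_0$,
\[
\|v\|^2\le N_X(v)+K\|(-\Delta_y+\kappa\cdot y-E)v\|^2_{B_K}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:stark}.

\begin{proposition}\label{prop:edge}
We have $\mu(S^*\Gamma\cap\{\kappa_1\ne0\})=0$.
\end{proposition}

\begin{proof}
Let $N=\Gamma$ and $\kappa_1\neq0$, and take $X$ and $K$ from Proposition~\ref{prop:stark}. We set $\ell=h^{2/3}$ and $v(y,z)=\ell\,w(\ell y,z)$. Then $\|v\|^2=m+o(1)$. Lemmas~\ref{lem:transfer} and~\ref{lem:loc} give
\begin{equation}\label{eq:e1}
\int_\Gamma N_X(v(\cdot,z))\,dz\le C\delta m+o(1).
\end{equation}
Let $\mathcal E=\ell^{-1}(1+h^2\Delta_\Gamma)$. By \eqref{eq:op}, the function $f=(-\Delta_y+\kappa\cdot y-\mathcal E)v$ is obtained by the same rescaling from
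\[
\ell^{-1}\Big(hF_w-hS_4w-\sum_{j=1,2}y_j(S_j-\kappa_j)w-y_2S_3\,hD_{y_1}w\Big).
\]
We estimate this on $r<K\ell$. Lemma~\ref{lem:loc} covers every term except $\ell^{-1}y_2h^2D_{y_1}^2w$. Let $\phi=\ell^{-1}y_2\chi(r/K\ell)$. The function $\phi w$ is in $H^2$ and vanishes on $y_2=0$, so $\|D_{y_1}^2(\phi w)\|\le C\|\Delta_y(\phi w)\|$. Since $h/\ell\to0$, we obtain from \eqref{eq:op}, Lemma~\ref{lem:H2} and \eqref{eq:loc1}
\[
\|\phi h^2D_{y_1}^2w\|\le C\|\phi h^2\Delta_yw\|+o(1)\le C_K\|(1+h^2\Delta_\Gamma)w\|+o(1)=o(1).
\]
Hence
\begin{equation}\label{eq:e2}
\|f\|^2_{B_K\times\Gamma}\le C\delta^2m+o(1).
\end{equation}
We expand $v$ in an orthonormal basis of eigenfunctions of $\Delta_\Gamma$. Each coefficient is in $\cD_0$, and $\mathcal E$ acts on it as a real number. We apply Proposition~\ref{prop:stark} to each coefficient and sum. With \eqref{eq:e1} and \eqref{eq:e2} this gives $m\le C(\delta+\delta^2)m$, where $C$ does not depend on $\delta$. So $m=0$ for small $\delta$.
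\end{proof}

\subsection{Points transverse to $\Gamma$}

For $v\in\cV_0$ let $\|v\|_*^2=\int_\Pi\est y^{-4}(|v|^2+|\nabla v|^2)dy$. The following lemma is proved in Appendix~\ref{app:window}.

\begin{lemma}\label{lem:window}
Let $\psi\in C_0^\infty(\R)$ be nonzero and let $L,\delta>0$. There is $K$ such that, for all $E\le1$ and $v\in\cD_0$,
\[
\|v\|^2_{B_L}\le\delta\|v\|_*^2+K\|(\Delta_y+E)v\|^2_{B_K}+K\|\psi(D_{y_1})v\|^2_{0<y_2<1}.
\]
\end{lemma}

\begin{proposition}\label{prop:hyp}
Every $q_0\in B^*\Gamma\setminus\cF$ has a neighborhood $U$ such that, for all $b_0\in C_0^\infty(U)$ and $L>0$,
\[
\|b_0(z,hD_z)u\|^2_{r<Lh}=o(h).
\]
\end{proposition}

\begin{proof}
Some point of $C_{q_0}$ is not in $\cK$. So we can choose $U$, $r_1>0$ and a nonzero $\psi\in C_0^\infty(\R)$ such that the set
\[
\{r\le2r_1,\ \eta_1\in\supp\psi,\ (z,\zeta)\in\overline U\}
\]
is contained in $\{R<1\}$ and does not meet $\supp\mu$. Let $b=\chi(r/r_1)b_0$, $w=\op(b)u$ and $w_1=\op(\psi(\eta_1)b)u$. By \eqref{eq:limit}, $\|w_1\|_{H^1_{sc}}\to0$.

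Let $Q(y_2)\ge c>0$ be a bounded self-adjoint tangential operator whose principal symbol equals $1-R$ near the above set. The calculus gives $\|(h^2\d_{y_2}^2+Q)w_1\|=O(h)$. Denote by $|\cdot|_0$ and $(\cdot|\cdot)_0$ the norm and the inner product at fixed $y_2$. Then
\[
\frac d{dy_2}\big(|h\d_{y_2}w_1|_0^2+(Qw_1|w_1)_0\big)=2\Re\big((h^2\d_{y_2}^2+Q)w_1\big|\d_{y_2}w_1\big)_0+(Q'w_1|w_1)_0 .
\]
The right side tends to $0$ in $L^1(dy_2)$, and $w_1=0$ for $y_2>2r_1$. Hence $\sup_{y_2}|w_1|_0\to0$. The function $\psi(hD_{y_1})w-w_1$ and its $hD_{y_2}$ derivative are $O(h)$ in $L^2$, so its norm at fixed $y_2$ is $O(h^{1/2})$. Thus
\begin{equation}\label{eq:window}
\sup_{y_2}|\psi(hD_{y_1})w|_0\to0 .
\end{equation}

Let $v(y,z)=h^{1/2}w(hy,z)$. By \eqref{eq:stable} and \eqref{eq:mor2}, the integral of $|v|^2+|\nabla_yv|^2$ on $B_K\times\Gamma$ is at most $CK^3$ for all $K\ge1$. So $\int_\Gamma\|v\|_*^2dz\le C$. By \eqref{eq:op} and Lemma~\ref{lem:H2}, for fixed $K$,
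\[
\|(\Delta_y+1+h^2\Delta_\Gamma)v\|_{B_K\times\Gamma}=O(h^{1/2}).
\]
By \eqref{eq:window}, $\|\psi(D_{y_1})v\|_{0<y_2<1}\to0$. We apply Lemma~\ref{lem:window} to the coefficients of $v$ in an eigenbasis of $\Delta_\Gamma$ and sum. This gives $\limsup\|v\|^2_{B_L\times\Gamma}\le C\delta$ for every $\delta>0$, which is the claim.
\end{proof}

\subsection{Action of the Hamiltonian}

\begin{proposition}\label{prop:transport}
Let $b\in C_0^\infty(T^*\overline\Omega)$ be even in $\xi_d$ on $x_d=0$, and assume that $b$ vanishes near $\widehat\cF$. Then $\int H_pb\,d\mu=0$.
\end{proposition}

\begin{proof}
The integral depends only on the restriction of $b$ to $\Sigma$. If $B$ is uniformly bounded on $L^2$ and $Bu\in\cD$, self-adjointness and \eqref{eq:quasi} give
\begin{equation}\label{eq:comm}
ih^{-1}([h^2P,B]u|u)\to0 .
\end{equation}

\emph{Step 1: reduction to tangential symbols.} Let $b$ be any smooth function vanishing on $\Sigma\cap\{x_d=0\}$. Then $b=O(x_d)$ on $\Sigma$. We apply the interior invariance to $(1-\chi(x_d/\eps))b$. Dominated convergence gives $\int_{x_d>0}H_pb\,d\mu=0$. At glancing points $H_p$ is tangent to $\Sigma\cap\{x_d=0\}$, so $H_pb=0$ there. By \eqref{eq:null}, $\int H_pb\,d\mu=0$.

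Now let $b$ be as in the statement and supported in a boundary chart. We can write $b_{|x_d=0}=\beta(x',\xi',\xi_d^2)$ with $\beta$ smooth. By the above, we may replace $b$ by a suitable cutoff of $\beta(x',\xi',1-R(x',0,\xi'))$. This is a tangential symbol, independent of $x_d$ near $x_d=0$. For such a symbol,
\begin{equation}\label{eq:comm2}
ih^{-1}[h^2P,\op(b)]=\op(H'_Rb)+2\op(\d_{x_d}b)hD_{x_d}+O(h).
\end{equation}

\emph{Step 2: away from $\Gamma$.} If the chart does not meet $\Gamma$, then $\op(b)u\in\cD$. The result follows from \eqref{eq:comm}, \eqref{eq:comm2} and \eqref{eq:limit}.

\emph{Step 3: $b$ vanishes near $S^*\Gamma$.} By Step 2 and a partition of unity in $(x,\zeta)$, we may assume that $b$ is supported where $r$ is small and $(z,\zeta)\in U$, with $U$ as in Proposition~\ref{prop:hyp}. We make $b$ tangential by Step 1. We then convolve in $\eta_1$, which approximates $b$ in $C^1$, so that its Fourier transform in $\eta_1$ is supported in some interval $(-L,L)$. The operator $\op(b)$ now moves supports in $y_1$ by less than $Lh$.

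Let $\phi=1-\chi(r/Lh)$. Then $\phi u\in H^2$, its trace is supported in $y_1\ge Lh$, and its normal derivative is supported in $y_1\le-Lh$. Hence $\op(b)\phi u\in\cD$, and \eqref{eq:comm} gives
\[
ih^{-1}([h^2P,\op(b)]\phi u|u)+ih^{-1}(\op(b)g|u)\to0,\qquad g=[h^2P,\phi]u .
\]
Since $\phi u-u\to0$ in $H^1_{sc}$, the first term tends to $\int H_pb\,d\mu$. The function $g$ is supported in $r\le2Lh$, and $\|g\|\le C_Lh^{1/2}$ by \eqref{eq:op} and \eqref{eq:mor2}. Let $b_0\in C_0^\infty(U)$ equal $1$ near the $(z,\zeta)$-support of $b$. As $\op(b)g$ is supported in $r\le3Lh$, Proposition~\ref{prop:hyp} gives
\[
|(\op(b)g|u)|\le C\|g\|\,\|b_0(z,hD_z)u\|_{r<3Lh}+O(h^2)=o(h).
\]

\emph{Step 4: the general case.} Take $\chi_\eps$ from \eqref{eq:cutoff} with $N=\Gamma$. Step 3 applies to $(1-\chi_\eps)b$. Let $b_0(z,\zeta)=b_{|y=\eta=0}$. By \eqref{eq:stable} we can use $B=\op(b_0\chi_\eps)$ in \eqref{eq:comm}. After one integration by parts in the term containing $y_2h^2D_{y_1}^2$, \eqref{eq:limit} gives $\int H_p(b_0\chi_\eps)d\mu=0$. Therefore
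\[
\int H_pb\,d\mu=\int\chi_\eps H_p(b-b_0)\,d\mu+\int(b-b_0)H_p\chi_\eps\,d\mu .
\]
On $\Sigma\cap\supp\chi_\eps$ we have $|b-b_0|+|\eta|\le C\eps^{1/2}$ and $H_p|\zeta|^2=O(r)$. Hence $|H_p\chi_\eps|\le C+C\eps^{-1/2}1_{\eps\le r\le2\eps}$, and the last integral tends to $0$ with $\eps$. On $S^*\Gamma$ we have $H_p(b-b_0)=-\kappa\cdot\nabla_\eta b$, and $\d_{\eta_2}b=0$ by evenness. We obtain
\[
\int H_pb\,d\mu=-\int_{S^*\Gamma}\kappa_1\,\d_{\eta_1}b\,d\mu .
\]
This vanishes by Proposition~\ref{prop:edge}.
\end{proof}

\section{Support propagation results}\label{sec:propagation}

\subsection{Local propagation}

We use the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. Let $Y$ be a bounded Borel vector field on $\R^n$. Let $\nu$ be a compactly supported probability measure such that $\int Yb\,d\nu=0$ for all smooth $b$. Then there is a probability measure on the absolutely continuous curves $\gamma:[-1,1]\to\R^n$ satisfying $\dot\gamma=Y(\gamma)$ almost everywhere, under which $\gamma(s)$ has law $\nu$ for every $s$. In particular, almost every curve stays in $\supp\nu$ and spends zero time in a given $\nu$-null set.

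\begin{proposition}\label{prop:local}
Every point of $\Sigma_b\setminus\widehat\cF$ has a neighborhood $O$ and a time $s_0>0$ such that each point of $\cK\cap O$ is $\gamma(0)$ for some ray $\gamma:[-s_0,s_0]\to\cK$.
\end{proposition}

\begin{proof}
Only boundary points need a proof. We double a normal chart by the map $\iota:(x_d,\xi_d)\mapsto(-x_d,-\xi_d)$. Let $\tilde\mu=\mu+\iota_*\mu$ and
\[
Y=2\xi_d\d_{x_d}-\sgn(x_d)(\d_{x_d}R)\d_{\xi_d}+H'_R,
\]
where $\sgn0=0$ and the derivatives of $R$ are evaluated at $(x',|x_d|,\xi')$. The field $Y$ is invariant under $\iota$. If $b$ is compactly supported in the doubled chart and vanishes near $\widehat\cF$, then \eqref{eq:null} and Proposition~\ref{prop:transport} give
\[
\int Yb\,d\tilde\mu=\int H_p(b+b\circ\iota)\,d\mu=0 .
\]

To localize we add a variable $t$, following Smirnov \cite{Sm}. Let $\varphi\ge0$ be a cutoff which equals $1$ near the preimages of the given point and vanishes near $\widehat\cF$. Set
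\[
\nu=\varphi\tilde\mu\otimes(\delta_{t=0}+\delta_{t=1})+|Y\varphi|\tilde\mu\otimes1_{0<t<1}dt .
\]
Let $\hat Y$ equal $Y$ on $t=0$, $-Y$ on $t=1$, and $-\sgn(Y\varphi)\d_t$ on $0<t<1$; we set it to zero away from $\supp\nu$. Then $\int\hat Yb\,d\nu=\int Y\big(\varphi\,(b_{|t=0}-b_{|t=1})\big)d\tilde\mu=0$ for every smooth $b$. If $\nu=0$ there is nothing to prove. Otherwise we normalize $\nu$ and apply the superposition principle. Almost every curve which starts at $t=0$ close to the given point stays, for a fixed time $s_0$, in the interior of $\{\varphi=1\}$, and hence at $t=0$. We obtain integral curves of $Y$ in $\supp\tilde\mu$ whose initial points are dense in $\supp\tilde\mu$ near the given point. By \eqref{eq:null} and Lemma~\ref{lem:diffractive}, we may assume that they spend zero time in $\{x_d=0,\ \d_{x_d}R<0\}$.

We fold such a curve back to $x_d\ge0$ and check that it is a ray. The components $(x,\xi')$ of the unfolded curve are $C^1$, with $\dot x_d=2\xi_d$. This settles interior and hyperbolic points. At a glancing time $s_1$ there are three cases.
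\begin{itemize}
\item If $\d_{x_d}R=0$, then $\xi_d=O((s-s_1)^2)$. The folded curve has derivative $H_p$ at $s_1$.
\item If $\d_{x_d}R>0$, let $e=1-R(x',0,\xi')$. Near $s_1$ we have $e\ge\xi_d^2+c|x_d|$ and $|\dot e|\le C|x_d|\le C'e$. Since $e(s_1)=0$, we get $x_d=\xi_d=0$ near $s_1$. The curve follows $H'_R$.
\item If $\d_{x_d}R<0$, then $x_d\ne0$ almost everywhere near $s_1$. So the derivative $2\xi_d^2-|x_d|\d_{x_d}R$ of $x_d\xi_d$ is positive almost everywhere, and $x_d\ne0$ for $s\ne s_1$. The folded curve follows $H_p$.
\end{itemize}
The remaining points of $\cK\cap O$ are reached by taking uniform limits of these rays.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Suppose that GCC holds and that the conclusion fails. Lemma~\ref{lem:reduction} and Section~\ref{sec:measure} give a nonempty compact set $\cK$ with no point above $\omega$. We show that $\cF$ is self-focal.

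The time $s_0$ in Proposition~\ref{prop:local} can be chosen uniformly on compact subsets of $\Sigma_b\setminus\widehat\cF$. Start from a point of $\cK\setminus\widehat\cF$ and concatenate ray segments in either time direction. We obtain a ray in $\cK$ which either exists for all time or reaches $\widehat\cF$ in finite time. GCC excludes the first case. In particular $\cF\neq\emptyset$.

Let $q\in\cF$ and $\rho\in C_q$. One of the two preimages of $\rho$ in $\Sigma$ lies in $\supp\mu$. By \eqref{eq:null}, it is a limit of interior points of $\supp\mu$. By interior invariance, $\cK$ contains the short arc of $H_p$ issued from this preimage into $\Omega$. The arc runs forward if $\xi_d>0$ and backward if $\xi_d<0$. We continue it in $\cK$, in the same time direction, until it reaches $\widehat\cF$. The resulting ray does not meet $\omega$. Thus $\cF$ is self-focal, contrary to the hypothesis.\qed

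\section{Self-focal sets}\label{sec:focal}

\subsection{Strictly convex boundaries: proof of Theorem~\ref{th:convex}}

\paragraph{The billiard map near gliding points.}
We use an elementary expansion in the spirit of Lazutkin \cite{La}. On a strictly convex component, we describe a nearly glancing point by $\lambda=(x',\xi'/|\xi'|)\in S^*\d\Omega$ and $t=(1-|\xi'|^2)^{1/2}$. Along the outgoing bicharacteristic, $x_d(s)/s=2t-s\,\d_{x_d}R+O(s^2)$. By the implicit function theorem, the return time is a smooth function of $(\lambda,t)$ up to $t=0$, equal to $2t/\d_{x_d}R+O(t^2)$. So the billiard map $\beta$ is smooth up to $t=0$, and
\begin{equation}\label{eq:billiard}
\beta(\lambda,t)=\big(\lambda+tV(\lambda)+O(t^2),\ t+t^2v(\lambda)+O(t^3)\big),\qquad V=2(\d_{x_d}R)^{-1}H'_R,
\end{equation}
with $v$ smooth. At each reflection, $\log t$ changes by at most a constant times the time of flight. Consider a ray which starts with $t$ small, and follow it during the time $T$ given by GCC. Then $t$ changes by a bounded factor, the ray meets the boundary only at hyperbolic points, and it does so $O(1/t)$ times.

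\paragraph{An arc is mapped into $\{y_1=0\}$.}
Suppose that $Z$ is self-focal. For $\Lambda\subset B^*\Gamma$ write $C_\Lambda=\bigcup_{q\in\Lambda}C_q$. Among the nonempty submanifolds of $B^*\Gamma$ contained in $Z$, choose one, $\Lambda$, of maximal dimension $k\ge0$. Fix $q_0\in\Lambda$ and an endpoint $\lambda_0$ of $C_{q_0}$. At $\lambda_0$ we have $\eta_1\neq0$, hence $Vy_1\ne0$.

Let $O_0$ be a nonempty open subset of $C_\Lambda$ close to $\lambda_0$. For $n\ne0$, consider the set of points of $O_0$ whose $n$-th reflection occurs within time $T$ and lies in $C_Z$. These sets are closed in $O_0$. They cover $O_0$, because $Z$ is self-focal and the hyperbolic points of $\widehat Z$ are in $C_Z$. By Baire's theorem, one of them contains a nonempty open set $O$.

Then $\beta^n(O)\subset C_Z$ is a manifold of dimension $k+1$. The field $\d_{\eta_1}$ is tangent to it everywhere. Otherwise the projection to $(z,\zeta)$ would embed a piece of it into $Z$, against the choice of $k$. Hence $\beta^n(O)$ contains an open subarc $I$ of some $C_q$, and
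\begin{equation}\label{eq:arc}
y_1\circ\beta^{-n}=0\quad\text{on }I .
\end{equation}

\paragraph{Contradiction.}
We repeat this construction with sets $O_0$ shrinking to $\lambda_0$, and each time we pick a point $(\lambda_*,t_*)\in I$. After extraction, $t_*\to0$, $\lambda_*\to\lambda_1$ and $-nt_*\to s\in\R$. We have $s\neq0$. Otherwise the whole orbit between $O$ and $I$ would tend to $\lambda_0$. There $y_1$ is strictly monotone along orbits by \eqref{eq:billiard}, whereas $y_1=0$ at both ends.

In the variables $(\lambda,\sigma)$, with $\sigma=t/t_*$, formula \eqref{eq:billiard} reads
\[
\beta=\mathrm{Id}+t_*W+O(t_*^2),\qquad W=\sigma V+\sigma^2v\,\d_\sigma .
\]
This holds with all derivatives on compact subsets of $\{\sigma>0\}$, and the orbits considered stay in such a set. By the discrete Gronwall lemma, applied to the iterates and to their first two derivatives, $\beta^{-n}\to\exp(sW)$ in $C^2$ near $(\lambda_1,1)$. Moreover $\exp(sW)(\lambda_1,1)=(\lambda_0,\sigma_0)$ with $\sigma_0>0$. By homogeneity, $\exp(sW)(\lambda,\sigma)$ and $\exp(s\sigma W)(\lambda,1)$ have the same first component. Hence
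\[
\d_\sigma\big(y_1\circ\exp(sW)\big)(\lambda_1,1)=s\sigma_0\,(Vy_1)(\lambda_0)\ne0 .
\]
We parametrize $I$ by $\eta_1$. The first two derivatives of $\lambda$ along $I$ are bounded. Differentiating \eqref{eq:arc} twice, we find that $\sigma'$ and $\sigma''$ stay bounded at the chosen point, where $\sigma=1$. But $t_*^2\sigma^2=1-|\zeta|^2-\eta_1^2$ on $I$, so $(\sigma^2)''=-2/t_*^2\to-\infty$. This contradiction shows that there is no self-focal set, and Theorem~\ref{th:main} applies.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Only the necessity remains, and the argument is classical. Suppose that a ray avoids $\omega$, and let $T,\eps>0$. Here rays are unique and depend continuously on their initial point. The billiard map preserves the symplectic volume, so almost every ray has finitely many reflections in $[0,T]$, all transversal and away from $\Gamma$. There is therefore such a ray, travelled at unit speed, along which $a<\eps$ on $[0,T]$. Gaussian beams \cite{Ra} give solutions of the undamped equation, of energy one, whose energy concentrates on this ray. Their construction involves the boundary condition only near the reflection points. Duhamel's formula gives $\|e^{TA}\|\ge1-\eps T$. So $\|e^{TA}\|=1$ for all $T$.
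\end{proof}

\subsection{A focusing example: proof of Theorem~\ref{th:example}}

We build a wave which travels back and forth between the two points of $\Gamma$. At each point it is sent back into the sector from which it came.

\begin{lemma}\label{lem:profile}
Let $0<\eps\le\pi/4$ and $\alpha=\pi/2+\eps$. There is a smooth function $f$ of $\cos\theta$ with the following properties.
\begin{itemize}
\item[(i)] $f>0$ on $[0,\alpha)$, $f=0$ on $[\alpha,\pi]$, and $f=e^{-1/(\alpha-\theta)}$ for $\theta<\alpha$ close to $\alpha$.
\item[(ii)] $f$ is orthogonal to $e_n$ in $L^2(0,\pi)$ for every odd $n$.
\item[(iii)] $\int_0^\pi f^2=1$ and $\int_{\pi-\alpha}^\pi f^2\le C/|\log\eps|$, with $C$ independent of $\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b=\sin\eps=-\cos\alpha$. For a smooth function $\varrho$ vanishing on $(-\infty,-b]$, set
\[
\mathcal I\varrho(\theta)=\int_{-1}^{\cos\theta}(2\cos\theta-2t)^{-1/2}\varrho(t)\,dt .
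\]
The Mehler--Dirichlet formula for the Legendre polynomials is
\[
P_n(\cos\phi)=\frac2\pi\int_0^\phi(2\cos\theta-2\cos\phi)^{-1/2}e_n(\theta)\,d\theta .
\]
It gives $\frac2\pi\int_0^\pi e_n\,\mathcal I\varrho\,d\theta=\int_{-1}^1P_n\varrho\,dt$. So $\mathcal I\varrho$ satisfies (ii) when $\varrho$ is even.

Let $g(t)=e^{-1/(\alpha-\arccos t)}$ for $-b<t<1$ and $g(t)=0$ for $t\le-b$. The function
\[
\varrho_*(t)=\frac{\sqrt2}\pi\int_{-1}^t(t-s)^{-1/2}g'(s)\,ds
\]
is smooth for $t<1$, zero for $t\le-b$ and positive for $t>-b$. By Abel's inversion formula, $\mathcal I\varrho_*=g(\cos\theta)$. Cutting off and reflecting, we get an even smooth $\varrho_0\ge0$, supported in $[-b,b]$, equal to $\varrho_*$ near $-b$, with $\mathcal I\varrho_0\le1/2$. Let $\varrho_1(t)=\chi(4t/b)$ and $f=\mathcal I(\varrho_0+\lambda\varrho_1)$, where $\lambda>0$ is chosen so that $\int f^2=1$. Then (i) and (ii) hold.

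We have $\mathcal I\varrho_1\le Cb^{1/2}$ everywhere, and $\mathcal I\varrho_1\ge cb(\cos\theta)^{-1/2}$ where $\cos\theta\ge b$. The lower bound gives $\lambda^2b^2|\log\eps|\le C$. The upper bound then gives $\int_{\pi-\alpha}^\alpha f^2\le C\eps(1+\lambda^2b)\le C/|\log\eps|$.
\end{proof}

\paragraph{The surface.}
Let $f_1$ be given by the lemma with $\alpha_1=3\pi/4$. Write $m_j(\theta)=\int_\theta^\pi f_j^2$. By (iii) we can choose $f_2$, with $\alpha_2$ close to $\pi/2$, so that
\begin{equation}\label{eq:mass}
m_2(\pi-\alpha_2)<m_1(\pi/2).
\end{equation}
Define $\sigma:[0,\alpha_1]\to[0,\alpha_2]$ by $m_2\circ\sigma=m_1$. By (i), $\sigma$ is a diffeomorphism, it is a translation near $\alpha_1$, and it has a smooth odd extension at $0$. We extend it to an odd diffeomorphism of $\R/2\pi\mathbb Z$, equal to the identity near $\pi$. On $[0,\pi]$,
\begin{equation}\label{eq:match}
f_1=(\sigma')^{1/2}\,f_2\circ\sigma .
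\end{equation}
On $(0,3)\times\R/2\pi\mathbb Z$ take the metric $dr^2+G(r,\theta)^2d\theta^2$, where $G>0$ is smooth and even in $\theta$, with
\[
G=r\ \text{ for }r\le1,\qquad G=(3-r)\sigma'(\theta)\ \text{ for }r\ge2 .
\]
Adding two poles $q_1$ and $q_2$, we get a smooth sphere. It is flat near the poles, with polar coordinates $(r,\theta)$ at $q_1$ and $(3-r,\sigma(\theta))$ at $q_2$. Let
\[
\Omega=\{0<\theta<\pi\},\quad\d\Omega_N=\{\theta=0\},\quad\d\Omega_D=\{\theta=\pi\},\quad\Gamma=\{q_1,q_2\}.
\]
Choose a smooth $a\ge0$ with $\omega=\{0<r<3,\ \alpha_1<\theta\le\pi\}$.

\paragraph{GCC holds.}
The map $\theta\mapsto-\theta$ is an isometry, so $\d_{x_d}R=O(x_d)$. By Gronwall's lemma for $x_d^2+\xi_d^2$, a glancing ray stays in the boundary. Thus rays are unique, and they are the folded geodesics of the sphere.

On a geodesic which is not a meridian, the momentum $\xi_\theta$ never vanishes. We have $\dot\theta=2G^{-2}\xi_\theta$, and $d\log|\xi_\theta|/d\theta=\d_\theta G/G$ is bounded. If the lifted angle $\theta$ stayed bounded, then $|\xi_\theta|$ and $|\dot\theta|$ would be bounded below, which is absurd. So this geodesic meets $\omega$.

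A meridian ray is a sequence of legs joining the poles, each with an angle $\theta\in[0,\pi]$. At $q_1$, $\theta$ is replaced by $\pi-\theta$. At $q_2$, $\sigma(\theta)$ is replaced by $\pi-\sigma(\theta)$. Suppose that the ray avoids $\omega$. Then $\sigma(\theta)\le\alpha_2$ on every leg, and the rule at $q_2$ gives $\sigma(\theta)\ge\pi-\alpha_2$ on every leg. By \eqref{eq:mass}, $\theta>\pi/2$ on every leg. This contradicts the rule at $q_1$.

\paragraph{Quasimodes.}
Let $\cJ_n(t)=(\pi t/2)^{1/2}J_{n+1/2}(t)$, where $J_\nu$ is the Bessel function. For $j=0,1$ and $t>0$,
\begin{equation}\label{eq:bessel}
\big|\d_t^j\big(\cJ_n(t)-\sin(t-n\pi/2)\big)\big|\le C(n+1)^3(1+t)^{-1}.
\end{equation}
For $t\ge(n+1)^2$ this follows from $\cJ_n''+\cJ_n=n(n+1)t^{-2}\cJ_n$, integrated from infinity. For smaller $t$ it follows from $|J_\nu|\le1$ and the recurrence relations.

By the lemma, $f_1=\sum_{n\text{ even}}b_ne_n$, and $(b_n)$ decreases rapidly. Let $k\in2\pi\mathbb N$ tend to infinity, and set
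\[
u^0=G^{-1/2}\sin(kr)f_1(\theta),\qquad u^1=r^{-1/2}\sum_{n\text{ even}}(-1)^{n/2}b_n\cJ_n(kr)e_n(\theta).
\]
In $(\Delta+k^2)u^0$ the terms of order $k^2$ and $k$ cancel, so this function is $O(1)$ for $1/2\le r\le5/2$. For $r\le1$, $u^1$ is an exact $H^1$ solution of $(\Delta+k^2)u^1=0$. Both functions satisfy the boundary conditions. By \eqref{eq:bessel}, $\|u^1-u^0\|_{r<1}\to0$, and on $1/2\le r\le1$ we have $k|u^1-u^0|+|\d_r(u^1-u^0)|\le C$.

For $r\ge2$, \eqref{eq:match} gives $u^0=-(3-r)^{-1/2}\sin(k(3-r))f_2(\sigma(\theta))$. So the same construction with $f_2$ gives an exact solution $u^2$ near $q_2$. Put
\[
u=u^0+\chi(2r)(u^1-u^0)+\chi(6-2r)(u^2-u^0).
\]
Then $u\in\cD$, $\|(\Delta+k^2)u\|=O(1)$ and $\|u-u^0\|\to0$. Also $\|u^0\|^2=3/2$ and $au^0=0$. For $U=(u,iku)$ we get $\|U\|_H\ge k$ for large $k$, and $\|(A-ik)U\|_H=o(k)$. The resolvent is therefore unbounded on $i\R$, and \eqref{eq:decay} fails.\qed

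\appendix

\section{Proof of Lemma~\ref{lem:window}, the model at scale $h$}\label{app:window}

If the lemma is false, there are $v_n\in\cD_0$ and $E_n\le1$ such that $\|v_n\|_{B_L}=1$, $\|v_n\|_*^2\le1/\delta$ and
\[
\|(\Delta_y+E_n)v_n\|_{B_n}+\|\psi(D_{y_1})v_n\|_{0<y_2<1}\to0 .
\]
A subsequence converges weakly for $\|\cdot\|_*$ to some $v$, and $\|v\|_{B_L}=1$ by Rellich's theorem. The sequence $E_n$ is bounded, since otherwise the equation would give $v=0$. So we may assume $E_n\to E$. Then $v$ is a weak solution of $(\Delta_y+E)v=0$ with the Zaremba condition, and $\psi(D_{y_1})v=0$ for $0<y_2<1$.

The map $y_2\mapsto v(\cdot,y_2)$ is continuous up to $y_2=0$ with values in $\est{y_1}^2L^2$. So the trace $v_0$ is a tempered distribution whose Fourier transform vanishes on an open interval. Since $v_0$ is supported in $y_1\ge0$, its Fourier transform is the boundary value of a function holomorphic in a half-plane. By Schwarz reflection this function is zero, and $v_0=0$. Both Cauchy data of $v$ now vanish on $y_1>0$. The extension of $v$ by zero across this half-line is a solution, hence analytic. Thus $v=0$, a contradiction.\qed

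\section{Proof of Proposition~\ref{prop:stark}, the model at scale $h^{2/3}$}\label{app:stark}

In this appendix $\Delta=\Delta_y$ and $f=(-\Delta+\kappa\cdot y-E)v$. Let $\mathbf e=(-\sgn\kappa_1,0)$, so that $\kappa\cdot\mathbf e=-|\kappa_1|$. Every $v\in\cD_0$ has the form
\begin{equation}\label{eq:sing}
v=c(v)\,r^{1/2}e_0(\theta)+v_{\rm reg},\qquad c(v)\in\mathbb C,\quad v_{\rm reg}\in H^2_{loc}(\overline\Pi);
\end{equation}
see \cite[Section 4.4]{Gr85}. As in \cite{Gr89,BLM}, the Rellich identity for a field transverse to the interface contains a term of size $|c(v)|^2$. The main task is to show that this term can be absorbed.

\subsection{Two uniqueness lemmas}

\begin{lemma}\label{lem:half}
Let $I=[0,\pi/2]$ or $I=[\pi/2,\pi]$. In $L^2(I)$, $e_0$ belongs to the closed span of the $e_n$ with $n$ odd.
\end{lemma}

\begin{proof}
Let $g\in L^2(0,\pi)$ be real, supported in $I$ and orthogonal to all $e_n$ with $n$ odd. Then $g=\sum b_je_{2j}$, and we must show that $b_0=0$. We have $g(\pi-\theta)=\sum b_j\sin((2j+\frac12)\theta)$, and $g(\theta)g(\pi-\theta)=0$ almost everywhere. Computing with partial sums,
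\[
0=2\int_0^\pi g(\theta)g(\pi-\theta)\sin\theta\,d\theta=\sum_{j,l}b_jb_l\int_0^\pi\sin\big((2j+2l+1)\theta\big)\sin\theta\,d\theta=\frac\pi2b_0^2 .\qedhere
\]
\end{proof}

The second lemma adapts the classical absence of eigenvalues for Stark operators \cite{AH}.

\begin{lemma}\label{lem:noeig}
Let $v\in L^2(\Pi)\cap H^1_{loc}(\overline\Pi)$ be a weak solution of $(-\Delta+\kappa\cdot y-E)v=0$ with the Zaremba condition. Then $v=0$.
\end{lemma}

\begin{proof}
On the quadrant $\mathbf e\cdot y>0$ the boundary condition is of one type. With this condition, $-\d_{y_2}^2+\kappa_2y_2$ is essentially self-adjoint on smooth compactly supported functions on $[0,\infty)$. We take its spectral representation. For almost every value $\lambda$ of the spectral parameter, the transform of $v$ is a square integrable solution of
\[
-g''+(\kappa_1y_1+\lambda-E)g=0\quad\text{on the half-line }\kappa_1y_1<0 .
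\]
Nonzero solutions of this Airy equation oscillate with amplitude $|y_1|^{-1/4}$, so they are not square integrable. Hence $v=0$ on the quadrant, and on $\Pi$ by analyticity.
\end{proof}

\subsection{Estimate of the singular coefficient}

\begin{lemma}\label{lem:c}
For $\delta>0$ there are $C_\delta$ and a compact set $G\subset\overline{B_1}\cap\{\mathbf e\cdot y>0\}$ with the following property. For every $L\ge1$ there is $K$ such that, for all $E\in\R$ and $v\in\cD_0$,
\[
|c(v)|^2\le\delta\|v\|^2+\frac{2\delta}L\|\nabla v\|^2_{B_{2L}}+\frac{C_\delta}L\|\nabla v\|^2_{LG}+K\|f\|^2_{B_K}.
\]
\end{lemma}

\begin{proof}
With $\cJ_n$ as in \eqref{eq:bessel}, $k\geq0$, and finitely many real numbers $\alpha_n$, we set
\[
\Xi=\begin{cases}r^{-1/2}\big(\cos(kr)e_0+\sum_{n\text{ odd}}\alpha_n\cJ_n(kr)e_n\big)&\text{if }E=k^2>0,\\
r^{-1/2}e^{-kr}e_0&\text{if }E=-k^2\le0 .\end{cases}
\]
We claim that
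\begin{equation}\label{eq:c}
\frac\pi2c(v)=-\int_\Pi\Xi\,(\Delta+E)\big(\chi(2r)v\big)\,dy .
\end{equation}
The terms with $n$ odd are solutions of $(\Delta+E)\,\cdot=0$ which are locally in $\cD_0$, so they contribute nothing. Let $g(r)=r^{1/2}\int_0^\pi\chi(2r)v\,e_0\,d\theta$. By \eqref{eq:sing}, $g(0)=0$ and $g'(0)=\frac\pi2c(v)$. The remaining integral is $\int_0^\infty\cos(kr)(g''+Eg)\,dr=-g'(0)$, and the same holds with $e^{-kr}$. This proves \eqref{eq:c}.

\emph{Large $|E|$.} Let $I$ be the half of $[0,\pi]$ on which $\mathbf e\cdot y\le0$. By \eqref{eq:bessel}, for $E>0$ and $1/2\le r\le1$,
\[
\Xi=r^{-1/2}\cos(kr)\Big(e_0+\sum_{n\text{ odd}}(-1)^{(n+1)/2}\alpha_ne_n\Big)+O(1/k).
\]
By Lemma~\ref{lem:half}, we can choose the $\alpha_n$ so that the angular factor is as small as we wish in $L^2(I')$, where $I'$ is some open neighborhood of $I$ in $[0,\pi]$. Let $G=\{1/2\le r\le1,\ \theta\notin I'\}$. For large $|E|$ of either sign, $\Xi$ is then small in $L^2(\{1/2\le r\le1\}\setminus G)$ and bounded in $L^2(B_1)$. Expanding the derivatives in \eqref{eq:c}, we get
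\[
|c(v)|^2\le\delta\|\nabla v\|^2_{B_1}+C_\delta\big(\|\nabla v\|^2_G+\|v\|^2_{B_1}+\|(\Delta+E)v\|^2_{B_1}\big).
\]
We apply this to $v(L\,\cdot)$, with energy $L^2E$. Its singular coefficient is $L^{1/2}c(v)$. Since $(\Delta+E)v=(\kappa\cdot y)v-f$,
\[
|c(v)|^2\le\frac\delta L\|\nabla v\|^2_{B_L}+\frac{C_\delta}L\|\nabla v\|^2_{LG}+C_{\delta,L}\big(\|v\|^2_{B_L}+\|f\|^2_{B_L}\big).
\]
Testing the equation against $\chi(r/L)^2v$ and using \eqref{eq:hardy}, we find
\[
|E|\,\|v\|^2_{B_L}\le C_L\big(\|\nabla v\|^2_{B_{2L}}+\|f\|^2_{B_{2L}}\big).
\]
The lemma follows for $|E|\ge E_1$, where $E_1$ depends on $\delta$ and $L$.

\emph{Bounded $E$.} We show that $|c(v)|^2\le\delta\|v\|^2+K\|f\|^2_{B_K}$ for $|E|\le E_1$ and $K$ large. Otherwise there are $v_n$ and $E_n\to E$ such that $c(v_n)=1$, $\|v_n\|^2\le1/\delta$ and $\|f_n\|_{B_n}\to0$. By the equation, $v_n$ is bounded in $H^1_{loc}(\overline\Pi)$. By Lemma~\ref{lem:noeig} it tends weakly to $0$. Then $\Delta(\chi(2r)v_n)\to0$ weakly in $L^2$, and \eqref{eq:c} with $E=0$ gives $c(v_n)\to0$. This is a contradiction.
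\end{proof}

\subsection{Three multipliers}

\emph{The radial field.} Since $|X^{\rm rad}|\le1$, \eqref{eq:mor} gives, for all $L>0$,
\begin{equation}\label{eq:m1}
L^{-1}\|\nabla v\|^2_{B_L}\le CN_{X^{\rm rad}_L}(v)+C\|v\|^2 .
\end{equation}

\emph{The escape field.} Let $\phi$ be smooth, with $\phi=0$ on $(-\infty,0]$, $\phi'>0$ on $(0,2)$ and $\phi=1$ on $[2,\infty)$. Let $\varrho\in C_0^\infty(\R^2)$ be nonnegative, even in $\eta_2$, positive at $\mathbf e$, and supported in $\{\kappa\cdot\eta<0\}$. Set
\[
X^{\rm esc}(y)=\int\eta\,\phi(\eta\cdot y)\varrho(\eta)\,d\eta .
\]
This field vanishes at $0$. By parity it is tangent to $\d\Pi$ and its divergence is even in $y_2$. Integrations by parts with $|y|^{-2}y\cdot\nabla_\eta$ give the bounds on its derivatives, so it is admissible. We have $\kappa\cdot X^{\rm esc}\le0$. Its Jacobian matrix $\int\eta\otimes\eta\,\phi'(\eta\cdot y)\varrho\,d\eta$ is nonnegative everywhere and positive definite on $G$. Hence
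\begin{equation}\label{eq:m2}
L^{-1}\|\nabla v\|^2_{LG}\le C_GN_{X^{\rm esc}_L}(v)+C'_GL^{-3}\|v\|^2 .
\end{equation}

\emph{The constant field.} We have $N_{\mathbf e}(v)=|\kappa_1|\|v\|^2$, but $\mathbf e$ is not admissible. For small $\eps$ we split it as
\[
\mathbf e=X^{\rm far}+X'+X'',\qquad X^{\rm far}=(1-\chi(r))\mathbf e,\qquad X''=\chi(r/\eps)\mathbf e .
\]
The fields $X^{\rm far}$ and $X'$ are admissible, and $X'$ is supported in $\overline{B_2}$. The proof of Lemma~\ref{lem:rellich} gives $N_{X'}(v)=\Re(f|2X'v+v\dv X')$. Since $|\dv X'|\le C/r$, \eqref{eq:hardy} bounds this by $C\|f\|_{B_2}\|\nabla v\|_{B_2}$, uniformly in $\eps$. Again by \eqref{eq:hardy}, $|N_{X''}(v)|\le C\eps^{-1}\|\nabla v\|^2_{B_{2\eps}}$. As $\nabla v_{\rm reg}\in L^6_{loc}$, this bound tends to a constant times $|c(v)|^2$ when $\eps\to0$. Thus
\begin{equation}\label{eq:m3}
|\kappa_1|\|v\|^2\le N_{X^{\rm far}}(v)+C|c(v)|^2+\delta\|\nabla v\|_{B_2}^2+C\delta^{-1}\|f\|_{B_2}^2 .
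\end{equation}

We insert Lemma~\ref{lem:c} in \eqref{eq:m3} and bound the gradient terms by \eqref{eq:m1} and \eqref{eq:m2}. Since $N_X$ is linear in $X$, we obtain
\[
|\kappa_1|\|v\|^2\le N_X(v)+\big(C\delta+C'_\delta L^{-3}\big)\|v\|^2+K\|f\|^2_{B_K}.
\]
Here $C$ depends only on $\kappa$, and $C'_\delta$ does not depend on $L$. The admissible field $X$ and the constant $K$ depend on $\kappa$, $\delta$ and $L$, but not on $E$ or $v$. We choose $\delta$ small and then $L$ large, so that $C\delta+C'_\delta L^{-3}\le|\kappa_1|/2$. Multiplying by $2/|\kappa_1|$ and enlarging $K$ proves Proposition~\ref{prop:stark}.\qed

\end{document}
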